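\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PR}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tK}{\widetilde K}
\newcommand{\nRG}{G(\cX;r)}

\title{A Short Proof for the Probability of Fixed-Size Components in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of D\'{\i}az, Mitsche and P\'erez-Gim\'enez on the probability that a random geometric graph at the connectivity threshold has a component of a given fixed size.
\end{abstract}

\section{Introduction and background on Random Geometric Graphs}\label{sec:intro}

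Random geometric graphs are a standard model of wireless networks, and their connectivity has been studied in detail. The general reference is Penrose's monograph~\cite{Penrose03}. We begin by fixing the model and recalling what is known near the connectivity threshold.

Let $\cX=\{X_1,\ldots,X_n\}$ consist of $n$ independent uniform points of the unit torus $[0,1)^2$, and let $d(\cdot,\cdot)$ be the Euclidean distance on the torus. For a finite set of points $\cY$ and $r=r(n)>0$, the graph $G(\cY;r)$ joins two points of $\cY$ when their distance is at most $r$. The random geometric graph is $\nRG$. Asymptotic notation refers to $n\to\infty$, we always take $n$ sufficiently large, and logarithms are natural. Put
\[
\mu=ne^{-\pi r^2n}\qquad\text{and}\qquad\lambda=r^2n .
\]
We work in the critical range $\mu=\Theta(1)$, where $\lambda=\frac1\pi\log n+O(1)$. In this range the number of isolated vertices is approximately Poisson with mean $\mu$, and with probability $1-o(1)$ all the other vertices form one component~\cite{Penrose97,Penrose03}.

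D\'{\i}az, Mitsche and P\'erez-Gim\'enez~\cite{DMP} measured how unlikely the other components are. For fixed $\ell\ge2$, a component of size $\ell$ exists with probability $\Theta(1/\log^{\ell-1}n)$. Moreover, tiny cliques of size $\ell$ account for almost all of the probability that some component besides the giant has size at least $\ell$. Their proof estimates two moments of the number of tiny cliques and then excludes four further types of components. This takes a summation over sizes up to order $\log n$, a Chernoff bound for larger sizes, and topological constructions of connected empty regions, both for components that wrap around the torus and for those that do not.

There are related results in other settings. For the Poisson model of high intensity, Alexander~\cite{Alexander} found the order of the probability that a given point lies in a cluster of size $\ell$, and showed that such clusters are compressed. Penrose and Yang determined the asymptotic constant~\cite{PYk}, and studied the number of components and the number of vertices outside the giant in regions with a boundary~\cite{PYdense}. On spheres, Hu~\cite{Hu} proved an upper bound corresponding to $\ell=2$, uniformly in the dimension.

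Here we reprove the full theorem of~\cite{DMP} from first principles, with only one case distinction: diameter at most $60r$, or more. In the first case, the two ends of a diameter, of length $\rho$, determine an empty region of area $\pi r^2+\Theta(r\rho)$. A single integral then bounds the probability of all such components with \emph{at least} $k$ vertices, so we never sum over sizes or treat dense components separately. The second case is a pigeonhole argument on rows and columns of cells, which uses no topology and does not depend on whether a component wraps around the torus.

Several ingredients have been used before. Empty half-discs and rectangles at extreme vertices, and Bonferroni's inequality for the lower bound, appear in~\cite{DMP}. Hu~\cite[Section~3]{Hu} takes a union bound over a vertex and its farthest companion for diameters up to $r/10$. For larger diameters he uses half-balls at the ends of a diameter, together with a region attached to a third vertex. Connecting a block of cells through its defect-free rows and columns is an idea from the proof of the Dissection Lemma of Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c~\cite{BDFMS}. Our simplification comes from finding one two-point region that gives the sharp order, for every $k$, over the whole range of diameters that rows and columns cannot handle. No result of these papers is used in the proof.

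\section{Basic definitions and statements of results}\label{sec:defs}

We follow the terminology of~\cite{DMP}. The \emph{size} of a component is its number of vertices. Its \emph{diameter}, like that of any finite set of points, is measured with $d(\cdot,\cdot)$. A set is \emph{embeddable} if some translate of it lies in $[r,1-r]^2$. In particular, sets of diameter $O(r)$ are embeddable.

A component $\Gamma$ is \emph{solitary} if it is not embeddable and leaves no room for a second non-embeddable component. Formally, every finite non-embeddable set $\cY\subset[0,1)^2$ with $G(\cY;r)$ connected must have a point within distance $r$ of a vertex of $\Gamma$. (The proof applies unchanged if one only asks that $\Gamma$ be the unique non-embeddable component of $\nRG$.)

For an integer $\ell$ and $\epsilon>0$, we count three kinds of components of $\nRG$:
\begin{itemize}
\item $\tK_\ell$ counts those that are not solitary and have size at least $\ell$;
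\item $K_\ell$ counts those of size exactly $\ell$;
\item $K'_{\epsilon,\ell}$ counts those of size exactly $\ell$ that lie within distance $\epsilon r$ of their leftmost vertex.
\end{itemize}
For fixed $\ell$, a component of size $\ell$ is embeddable. Hence each kind includes the next, and $K'_{\epsilon,\ell}\le K_\ell\le\tK_\ell$. The following is the main theorem of~\cite{DMP}. We prove it in Section~\ref{sec:proofmain}.

\begin{thm}\label{thm:main}
Suppose that $\mu=\Theta(1)$. For every fixed integer $\ell\ge2$ and every fixed $\epsilon\in(0,1/2)$,
\[
\PR{\tK_\ell>0}\sim\PR{K_\ell>0}\sim\PR{K'_{\epsilon,\ell}>0}=\Theta\left(\frac1{\log^{\ell-1}n}\right).
\]
\end{thm}

The same estimates allow $\epsilon$ to shrink almost to $1/\log n$, which is the scale of compression found in~\cite{Alexander}. We check this in Section~\ref{sec:corollary}.

\begin{cor}\label{cor:shrink}
Theorem~\ref{thm:main} remains true for $\epsilon=\epsilon(n)\in(0,1/2)$, provided that $\epsilon\log n\to\infty$.
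\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

The proof consists of three lemmata: one for small diameters, one for large diameters, and a lower bound. We assume $\mu=\Theta(1)$ throughout, so that $e^{-\pi r^2n}=\Theta(1/n)$. Since $r^4n\to0$, for every fixed $j$ we have
\begin{equation}\label{eq:void}
(1-\alpha)^{n-j}\sim e^{-\alpha n}\qquad\text{uniformly for }0\le\alpha=O(r^2).
\end{equation}

For $0\le t\le60$, let $P_k(t)$ be the probability that some component of $\nRG$ has size at least $k$ and diameter in $[tr,60r]$.

\begin{lem}\label{lem:small}
Let $c=10^{-6}$. For every fixed integer $k\ge2$, uniformly in $t$,
\[
P_k(t)=O\left(\lambda^{1-k}e^{-ct\lambda}\right).
\]
\end{lem}

\begin{proof}
Let $u,v$ be points at distance $\rho\in(0,60r]$. Near them the torus is Euclidean, so we can take positively oriented orthonormal coordinates with $u=(0,0)$ and $v=(\rho,0)$. Let $\cS(u,v)$ be the union of the three disjoint sets
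\begin{align*}
H_u&=\{(x,y): x<0,\ x^2+y^2\le r^2\},\\
H_v&=\{(x,y): x>\rho,\ (x-\rho)^2+y^2\le r^2\},\\
R&=\{(x,y): 0<x<8c\rho,\ r/2<y<3r/4\}
\end{align*}
(see Figure~\ref{fig:S}). Its area is $\pi r^2+2cr\rho$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\filldraw[fill=black!15] (0,1.5) arc (90:270:1.5) -- cycle;
\filldraw[fill=black!15] (1.6,-1.5) arc (-90:90:1.5) -- cycle;
\filldraw[fill=black!50] (0,0.75) rectangle (0.14,1.125);
\draw[dashed] (0.8,-1.386) arc (-60:60:1.6) arc (120:240:1.6);
\draw (0,0) -- (1.6,0) node[midway,below] {$\rho$};
\fill (0,0) circle (0.04) node[left] {$u$};
\fill (1.6,0) circle (0.04) node[right] {$v$};
\node at (-0.85,0.45) {$H_u$};
\node at (2.45,0.45) {$H_v$};
\node at (0.22,1.33) {$R$};
\end{tikzpicture}
\caption{The set $\cS(u,v)$, not to scale. A component whose diameter is attained by $u$ and $v$ lies in the dashed lens.}
\label{fig:S}
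\end{figure}

Every point of $\cS(u,v)$ is within distance $r$ of one of $u,v$, and at distance more than $\rho$ from the other. This is clear for the half-discs. For $(x,y)\in R$, the bound $\rho\le60r$ gives $x<r/2$ and $16c\rho^2<r^2/4$, so
\[
x^2+y^2<\frac{r^2}4+\frac{9r^2}{16}<r^2
\qquad\text{and}\qquad
(\rho-x)^2+y^2>\rho^2-16c\rho^2+\frac{r^2}4>\rho^2 .
\]
Consequently, if $u$ and $v$ attain the diameter of a component, then $\cS(u,v)$ contains no vertex: such a vertex would belong to the component and make its diameter larger than $\rho$.

Thus a component as in the definition of $P_k(t)$ provides two vertices $u,v$ at a distance $\rho\in[tr,60r]$ and $k-2$ further vertices within distance $\rho$ of $u$, such that the remaining $n-k$ vertices avoid $\cS(u,v)$. There are at most $n^k$ choices for the indices of these $k$ vertices. Fix one. Given $u$ and $v$, the conditions on the other vertices hold with probability
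\[
(\pi\rho^2)^{k-2}\left(1-\pi r^2-2cr\rho\right)^{n-k}=O\left(\rho^{2k-4}\,n^{-1}e^{-2cnr\rho}\right),
\]
by~\eqref{eq:void}. The distance $\rho$ has density $2\pi\rho$ on $[0,1/2]$. Substituting $z=nr\rho$ and using $(nr)^2=n\lambda$, we get
\[
P_k(t)=O(n^{k-1})\int_{tr}^{60r}\rho^{2k-3}e^{-2cnr\rho}\,d\rho
=O(\lambda^{1-k})\int_{t\lambda}^{\infty}z^{2k-3}e^{-2cz}\,dz .
\]
The last integral is at most $e^{-ct\lambda}\int_0^\infty z^{2k-3}e^{-cz}\,dz=O(e^{-ct\lambda})$.
\end{proof}

\begin{lem}\label{lem:large}
With probability $1-O(n^{-1/20})$, the graph $\nRG$ has a solitary component and all its other components have diameter at most $60r$.
\end{lem}

\begin{proof}
Divide the torus into square cells of side $s=1/\lceil3/r\rceil$, so that $r/4\le s\le r/3$ and $s\sim r/3$. Two points in the same cell, or in cells with a common side, are within distance $r$. A \emph{window} is a block of $241\times241$ cells. Any $30$ given cells are all empty of vertices with probability at most
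\[
e^{-30s^2n}=n^{-30/(9\pi)+o(1)}=O(n^{-1.06}).
\]
There are at most $n$ windows, each with a bounded number of sets of $30$ cells. Hence, with probability $1-O(n^{-1/20})$, every window has fewer than $30$ empty cells. Assume this from now on, and call a row or column of a window \emph{full} if none of its $241$ cells is empty. Then
\begin{equation}\label{eq:full}
\text{among any $30$ rows, or any $30$ columns, of a window, one is full.}
\end{equation}

In a window $W$, the vertices in any one full row or column are connected to each other, and each full row shares a cell with each full column. So all the vertices in the full rows and columns of $W$ belong to one component. Two windows that differ by a shift of one cell have $240$ rows or $240$ columns in common, and one of these is full. Therefore all windows give the same component, which we call $\Gamma$.

We claim that if $\cY$ is any finite set of points of diameter greater than $60r$ with $G(\cY;r)$ connected, then some point of $\cY$ is within distance $r$ of a vertex of $\Gamma$. Take $u,v\in\cY$ with $d(u,v)>60r$. Let $W$ be the window whose central cell contains $u$, and number its rows and columns from $-120$ to $120$. Since $121\sqrt2\,s<60r$, the point $v$ is outside $W$. Follow a path in $G(\cY;r)$ from $u$ to $v$, and stop just before it first leaves $W$. As $r\le4s$, each step changes the row and column numbers by at most $4$. At the stopping point one of these numbers, say the column number, therefore has absolute value at least $117$. Since $117>4\cdot29$, the path has visited at least $30$ different columns of $W$. One of them is full by~\eqref{eq:full}, so a point of $\cY$ shares a cell with a vertex of $\Gamma$. This proves the claim.

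By the claim, every component other than $\Gamma$ has diameter at most $60r$. The full rows give $\Gamma$ a vertex in every column of cells of the torus, so $\Gamma$ meets every vertical band of width $2r$ and is not embeddable. Finally, every non-embeddable set has diameter greater than $60r$, so the claim shows that $\Gamma$ is solitary.
\end{proof}

\begin{lem}\label{lem:lower}
For every fixed integer $\ell\ge2$, uniformly for $2/\lambda\le\epsilon<1/2$,
\[
\PR{K'_{\epsilon,\ell}>0}=\Omega(\lambda^{1-\ell}).
\]
\end{lem}

\begin{proof}
Place $\lfloor1/(4r)\rfloor^2$ squares of side $r/2$ in a grid on the torus, at mutual distances greater than $2r$. In each square, pack $\lfloor\lambda/2\rfloor^2$ disjoint square \emph{tiles} of side $\delta=r/\lambda$. The number of tiles is $T=\Theta(n\lambda)$. For a tile $q$, let $N(q)$ be the set of points within distance $r$ of $q$. Its area $\alpha$ lies between $\pi r^2$ and $\pi(r+\delta)^2$. As $r\delta=1/n$, this gives $\alpha=\pi r^2+O(1/n)$.

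Let $\cE_q$ be the event that $q$ contains exactly $\ell$ vertices and $N(q)\setminus q$ contains none. These $\ell$ vertices then form a component of diameter at most $\sqrt2\,\delta\le\epsilon r$, so $K'_{\epsilon,\ell}>0$. By~\eqref{eq:void} and $n\delta^2=1/\lambda$,
\[
p:=\PR{\cE_q}=\binom n\ell\delta^{2\ell}(1-\alpha)^{n-\ell}=\Theta\left(\frac1{n\lambda^\ell}\right).
\]
If two distinct tiles $q,q'$ lie in the same square, then $q'\subset N(q)\setminus q$, so $\cE_q$ and $\cE_{q'}$ are incompatible. If they lie in different squares, then $N(q)$ and $N(q')$ are disjoint, and~\eqref{eq:void} gives
\[
\PR{\cE_q\cap\cE_{q'}}=\binom n\ell\binom{n-\ell}\ell\delta^{4\ell}(1-2\alpha)^{n-2\ell}=O(p^2).
\]
By Bonferroni's inequality, some $\cE_q$ occurs with probability at least $Tp-O((Tp)^2)$. The lemma follows because $Tp=\Theta(\lambda^{1-\ell})=o(1)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. On the event of Lemma~\ref{lem:large}, every component counted by $\tK_\ell$ has diameter at most $60r$. So Lemma~\ref{lem:small} gives
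\begin{equation}\label{eq:upper}
\PR{\tK_\ell>0}\le P_\ell(0)+O(n^{-1/20})=O(\lambda^{1-\ell}).
\end{equation}
If such a component is not counted by $K'_{\epsilon,\ell}$, then it has size at least $\ell+1$ or diameter greater than $\epsilon r$. Hence
\begin{align}
\PR{\tK_\ell>0}-\PR{K'_{\epsilon,\ell}>0}
&\le P_{\ell+1}(0)+P_\ell(\epsilon)+O(n^{-1/20})\notag\\
&=O\left(\lambda^{-\ell}+\lambda^{1-\ell}e^{-c\epsilon\lambda}\right),\label{eq:diff}
\end{align}
which is $O(\lambda^{-\ell})$ for fixed $\epsilon$. Recall that $K'_{\epsilon,\ell}\le K_\ell\le\tK_\ell$. By Lemma~\ref{lem:lower} and~\eqref{eq:upper}, the three probabilities in the theorem are all $\Theta(\lambda^{1-\ell})$, and by~\eqref{eq:diff} they differ by $o(\lambda^{1-\ell})$. Since $\lambda=\Theta(\log n)$, the proof is complete.\qed

\section{Proof of Corollary~\ref{cor:shrink}}\label{sec:corollary}

The hypothesis says that $\epsilon\lambda\to\infty$, so Lemma~\ref{lem:lower} applies. Lemma~\ref{lem:small} is uniform in $t$, so~\eqref{eq:diff} still holds, and its right-hand side is $o(\lambda^{1-\ell})$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.\qed

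\end{document}
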